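\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\mm}{\mathfrak m}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\LL}{\mathbf L}

\title{The Regularity of Tor and Truncated Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Let $A$ and $B$ be finitely generated graded modules over
$S=K[x_1,\dots,x_n]$ with $\dim\Tor_1(A,B)\le 1$. Eisenbud, Huneke and Ulrich
bounded the top degree of each local cohomology module of $\Tor_k(A,B)$ by the
largest of three numbers, formed from the syzygies and the local cohomology of
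$A$ and $B$. We give a short proof of their theorem in its full generality. The
three numbers are read off from the factors of one filtration of the tensor
product of the resolutions. The argument needs neither spectral sequences nor
duality, and it also applies over Cohen--Macaulay rings.

\section{Introduction}

Let $K$ be a field, let $S=K[x_1,\dots,x_n]$ have the standard grading, and let
$\mm=(x_1,\dots,x_n)$. For an Artinian graded module $T$ put
$\reg T=\sup\{d\mid T_d\ne0\}$. For a finitely generated graded module $M$ put
$$t_i(M)=\reg\Tor_i(M,K),$$
the largest degree of a minimal $i$-th syzygy of $M$. The main theorem of
Eisenbud, Huneke and Ulrich [2006] estimates $\reg H^j_\mm(\Tor_k(A,B))$ when
$\dim\Tor_1(A,B)\le1$. For modules $A,B$ of finite length it gives
$$\reg\Tor_k(A,B)\le t_p(A)+t_q(B)-n
\qquad\text{whenever } p+q=n+k \text{ and } p,q\le n.$$
The strength of the result is that one may \emph{choose} the pair $(p,q)$. The
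usual estimates for the homology of a complex give only the maximum over all
pairs.

In Section 2 we prove the general theorem. Let $\FF$ and $\GG$ be the minimal
free resolutions of $A$ and $B$. We cut $\FF\otimes\GG$ into a rectangle with
corner $F_p\otimes G_q$, the short rows above the rectangle, and the full
columns to its right:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c}
\vdots & & & \\ \cline{1-1}
\FF_{\le p}\otimes G_{q+2} & & & \\ \cline{1-1}
\FF_{\le p}\otimes G_{q+1} & F_{p+1}\otimes\GG & F_{p+2}\otimes\GG & \cdots\\ \cline{1-1}
 & & & \\
\FF_{\le p}\otimes\GG_{\le q} & & & \\ \hline
\end{array}
$$
Then we tensor with $H^n_\mm(S)$ and take homology in position $p+q$. The
rectangle can contribute only through its corner. The columns contribute local
cohomology of $B$, and the rows contribute local cohomology of $A$. These are
exactly the three terms of the bound.

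The original proof passes to the dual of $\FF\otimes\GG$. It shows that a
spectral sequence of Ext modules degenerates, translates the problem by local
duality, and then removes the components of a cocycle one at a time, by a
diagram chase in two directions. We keep from that proof the complex
$\FF\otimes\GG$, the special role of $F_p\otimes G_q$, and the use of the
rigidity of Tor. The filtration makes the chase unnecessary. A single lemma,
proved from two short exact sequences, takes the place of both the spectral
sequence and local duality.

That lemma, Lemma \ref{top}, is known in substance: its dual is what the
original spectral sequence provides. Arguments of its kind go back to the
acyclicity lemma of Peskine and Szpiro [1973] and to Gruson, Lazarsfeld and
Peskine [1983, Lemma 1.6]. Versions proved by spectral sequences appear in
Chardin [2007, Section 3] and in Kustin, Polini and Ulrich [2015, Section 3].
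Closest to our treatment are Caviglia [2007] and Nguyen [2013, Section 6]. Nguyen
uses the same two short exact sequences, and also truncations of a single
complex, in an argument he credits to Iyengar. He recovers the inequality
$\reg\Tor_k(A,B)\le\reg A+\reg B+k$ for Castelnuovo--Mumford regularity, a
corollary of the main theorem in which the choice of $(p,q)$ no longer appears.
What we add is the filtration pictured above, which brings the whole theorem
within reach of such elementary methods.

In Section 3 we note two further consequences of the proof: a bound on the size
of the local cohomology in the extremal degree, and an extension to
Cohen--Macaulay rings.

\section{Local cohomology of Tor}

All modules and maps are graded, and unadorned tensor products and Tor modules
are over $S$. We set $\reg 0=-\infty$. A \emph{free complex} is a complex $\LL$
of finitely generated free modules with $L_i=0$ for $i<0$. We write
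$\LL_{\le p}$ for the subcomplex consisting of the $L_i$ with $i\le p$; it is
zero if $p<0$.

About local cohomology we assume only the long exact sequence and the following
basic facts (see Bruns and Herzog [1998, Sections 3.5 and 3.6]). Let $M$ be
finitely generated. Then $H^j_\mm(M)=0$ for $j<0$ and for $j>\dim M$. We have
$H^j_\mm(S)=0$ for $j<n$, while
$$E:=H^n_\mm(S)=(x_1\cdots x_n)^{-1}K[x_1^{-1},\dots,x_n^{-1}],
\qquad \reg E=-n.$$
Finally, $H^n_\mm(M)=M\otimes E$, naturally in $M$.

If $\FF$ is the minimal free resolution of $M$ and $T$ is Artinian, then
$F_i\otimes T$ is a sum of shifted copies of $T$, so
\begin{equation}\label{shift}
\reg(F_i\otimes T)=t_i(M)+\reg T .
\end{equation}
We will also use the familiar isomorphisms
\begin{equation}\label{iso}
H_i(\FF\otimes E)\cong H^{n-i}_\mm(M)\qquad (i\in\mathbb Z),
\end{equation}
which are proved below as part of Lemma \ref{top}.

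The next three statements are Theorems 2.1--2.3 of Eisenbud, Huneke and Ulrich
[2006]. In each of them $A$ and $B$ are finitely generated graded $S$-modules
with
$$\dim\Tor_1(A,B)\le 1,$$
the integers $j,k$ are arbitrary, and $s=n-j+k$.

\begin{theorem}\label{low}
For every decomposition $s=p+q$ with $p\le\codim A$ and $q\le\codim B$,
$$\reg H^j_\mm(\Tor_k(A,B))\le t_p(A)+t_q(B)-n.$$
\end{theorem}

\begin{theorem}\label{high}
When $s\ge\codim A+\codim B$, the number $\reg H^j_\mm(\Tor_k(A,B))$ is at most
the maximum of $t_p(A)+t_q(B)-n$ over the decompositions $s=p+q$ with
$p\ge\codim A$ and $q\ge\codim B$.
\end{theorem}

The main theorem contains both, and places no condition on the decomposition.

\begin{theorem}\label{main}
Write $s=p+q$ with any integers $p,q$, and set
\begin{align*}
X&=t_p(A)+t_q(B)-n,\\
Y&=\max\{\,t_{p'}(A)+\reg H^{n-q'}_\mm(B)\mid p'+q'=s,\ p'>p\,\},\\
Z&=\max\{\,\reg H^{n-p'}_\mm(A)+t_{q'}(B)\mid p'+q'=s,\ p'<p\,\}.
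\end{align*}
Then $\reg H^j_\mm(\Tor_k(A,B))\le\max\{X,Y,Z\}$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{low} and \ref{high}]
A term of $Y$ is $-\infty$ unless $\codim B\le q'<q$, and a term of $Z$ is
$-\infty$ unless $\codim A\le p'<p$. In the situation of Theorem \ref{low} this
leaves only $X$. For Theorem \ref{high}, choose any decomposition with
$p\ge\codim A$ and $q\ge\codim B$. Each surviving term of $Y$ or $Z$ then has
$p'\ge\codim A$ and $q'\ge\codim B$. It is at most $t_{p'}(A)+t_{q'}(B)-n$,
because \eqref{shift} and \eqref{iso} give $\reg H^{n-i}_\mm(M)\le t_i(M)-n$.
\end{proof}

We turn to the main theorem. The two lemmas it uses are proved directly
afterwards, independently of the theorems.

\begin{proof}[Proof of Theorem \ref{main}]
For a free complex $\LL$ put
$$r(\LL)=\reg H_s(\LL\otimes E).$$
Let $\FF$ and $\GG$ be the minimal free resolutions of $A$ and $B$. By Lemma
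\ref{rigid}, the modules $H_i(\FF\otimes\GG)=\Tor_i(A,B)$ have dimension at most
$1$ for $i>0$. Lemma \ref{top} therefore gives
$$\reg H^j_\mm(\Tor_k(A,B))\le r(\FF\otimes\GG).$$

A short exact sequence $0\to\LL'\to\LL\to\LL''\to0$ of free complexes stays
exact when tensored with $E$, so $r(\LL)\le\max\{r(\LL'),r(\LL'')\}$. It thus
suffices to bound $r$ on each factor of the finite filtration
$$0\subset\FF_{\le p}\otimes\GG_{\le q}\subset\FF_{\le p}\otimes\GG_{\le q+1}
\subset\cdots\subset\FF_{\le p}\otimes\GG\subset\FF_{\le p+1}\otimes\GG
\subset\cdots\subset\FF\otimes\GG .$$
The factors are of three kinds. In describing them we write $p'+q'=s$, and we
place $F_{p'}$ and $G_{q'}$ in homological degrees $p'$ and $q'$.

\smallskip
\emph{The rectangle $\FF_{\le p}\otimes\GG_{\le q}$.} Its term in homological
degree $s$ is $F_p\otimes G_q$. Hence
$r\le\reg(F_p\otimes G_q\otimes E)=X$.

\smallskip
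\emph{The columns $F_{p'}\otimes\GG$ with $p'>p$.} By \eqref{iso},
$$H_s(F_{p'}\otimes\GG\otimes E)=F_{p'}\otimes H_{q'}(\GG\otimes E)
\cong F_{p'}\otimes H^{n-q'}_\mm(B).$$
Hence $r\le Y$ by \eqref{shift}.

\smallskip
\emph{The rows $\FF_{\le p}\otimes G_{q'}$ with $q'>q$.} Here $p'<p$, so
$\FF_{\le p}\otimes E$ and $\FF\otimes E$ have the same homology in position
$p'$. By \eqref{iso},
$$H_s(\FF_{\le p}\otimes G_{q'}\otimes E)\cong H_{p'}(\FF\otimes E)\otimes G_{q'}
\cong H^{n-p'}_\mm(A)\otimes G_{q'}.$$
Hence $r\le Z$ by \eqref{shift}.
\end{proof}

\begin{lemma}\label{top}
Let $\LL$ be a free complex with $\dim H_i(\LL)\le1$ for all $i>0$. For all
integers $j,k$, the module $H^j_\mm(H_k(\LL))$ is a graded subquotient of
$H_{n-j+k}(\LL\otimes E)$. If $\LL$ is a resolution and $k=0$, the two modules
are isomorphic.
\end{lemma}

\begin{proof}
The assertions are trivial if $k<0$ or $j>n$, so let $k\ge0$ and $j\le n$. Put
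$H_k=H_k(\LL)$, $C_k=\coker(L_{k+1}\to L_k)$ and $D_k=\im(L_k\to L_{k-1})$. There
are exact sequences
$$0\to H_k\to C_k\to D_k\to0,\qquad 0\to D_{k+1}\to L_k\to C_k\to0 .$$
Define
$$N^j_k=\ker\bigl(H^j_\mm(C_k)\to H^j_\mm(L_{k-1})\bigr).$$
For $j<n$ this is all of $H^j_\mm(C_k)$. For $j=n$ it is $H_k(\LL\otimes E)$,
since $H^n_\mm=-\otimes E$ is right exact.

The first sequence gives a map $H^j_\mm(H_k)\to N^j_k$ whose kernel is an image
of $H^{j-1}_\mm(D_k)$. This map is injective. Indeed, if $k=0$ it is the identity.
If $k>0$ and $j\ge2$, its source is zero. If $j\le1$, then
$H^{j-1}_\mm(D_k)\subset H^{j-1}_\mm(L_{k-1})=0$.

For $j<n$ the second sequence identifies $N^j_k$ with the kernel of
$H^{j+1}_\mm(D_{k+1})\to H^{j+1}_\mm(L_k)$. By definition, $N^{j+1}_{k+1}$ is
the preimage of this kernel under
$$\pi\colon H^{j+1}_\mm(C_{k+1})\to H^{j+1}_\mm(D_{k+1}).$$
For the first assertion we may assume $j\ge0$. Then $H^{j+2}_\mm(H_{k+1})=0$, so
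$\pi$ is onto and induces a surjection $N^{j+1}_{k+1}\to N^j_k$. Repeating this,
we obtain
$$H_{n-j+k}(\LL\otimes E)=N^n_{n-j+k}\twoheadrightarrow\cdots\twoheadrightarrow
N^{j+1}_{k+1}\twoheadrightarrow N^j_k\hookleftarrow H^j_\mm(H_k),$$
which is the first assertion. If $\LL$ is a resolution, then $C_i=D_i$ for
$i>0$, so every $\pi$ is bijective, whatever the sign of $j$. For $k=0$ all the
maps in the last display are then isomorphisms.
\end{proof}

The remaining lemma is a case of the rigidity theorem of Auslander [1961]. Over a
polynomial ring it follows quickly from the reduction to the diagonal of Serre
[1965], and we recall this standard argument. It uses the Koszul criterion: if
$M$ is a finitely generated module over a Noetherian local ring, $y$ is a
sequence in the maximal ideal, and $H_1(y;M)=0$, then $H_i(y;M)=0$ for all $i>0$
(Bruns and Herzog [1998, Corollary 1.6.19]).

\begin{lemma}\label{rigid}
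For finitely generated $S$-modules $A,B$ and every $i>0$, the support of
$\Tor_i(A,B)$ lies in the support of $\Tor_1(A,B)$.
\end{lemma}

\begin{proof}
The elements $y_l=x_l\otimes1-1\otimes x_l$ form a regular sequence in
$S\otimes_KS$, with quotient $S$. If $\FF,\GG$ are free resolutions of $A,B$, then
$\FF\otimes_K\GG$ is a free resolution of $A\otimes_KB$ over $S\otimes_KS$, and
modulo $y$ it becomes $\FF\otimes_S\GG$. Hence
$\Tor_i(A,B)\cong H_i(y;A\otimes_KB)$. Now apply the Koszul criterion at each
prime of $S\otimes_KS$ containing $y$.
\end{proof}

\section{Betti numbers and Cohen--Macaulay rings}

The filtration controls the modules themselves, as well as their top degrees.
Write $\beta_{i,d}(M)=\dim_K\Tor_i(M,K)_d$.

\begin{corollary}\label{betti}
Under the hypotheses of Theorem \ref{low}, the module $H^j_\mm(\Tor_k(A,B))$ is a
graded subquotient of $F_p\otimes G_q\otimes E$. In particular, if $u=t_p(A)$ and
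$v=t_q(B)$ are finite, then
$$\dim_K H^j_\mm(\Tor_k(A,B))_{u+v-n}\le\beta_{p,u}(A)\,\beta_{q,v}(B).$$
\end{corollary}

\begin{proof}
In this case $H_s(-\otimes E)$ vanishes on every row and column of the
filtration. Thus $H_s(\FF\otimes\GG\otimes E)$ is an image of
$H_s(\FF_{\le p}\otimes\GG_{\le q}\otimes E)$, which is a submodule of
$F_p\otimes G_q\otimes E$. Lemma \ref{top} gives the first statement. The second
follows because $E_{-n}$, the top component of $E$, is one-dimensional.
\end{proof}

The polynomial ring was essential only for Lemma \ref{rigid}. If we assume the
dimension bound for all the higher Tor modules, the proof works more generally,
even for modules of infinite projective dimension.

\begin{theorem}\label{CM}
Let $R$ be a finitely generated, positively graded Cohen--Macaulay algebra over
$R_0=K$, of dimension $n$, with homogeneous maximal ideal $\mm$. Set
$a=\reg H^n_\mm(R)$. Let $A,B$ be finitely generated graded $R$-modules with
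$\dim\Tor^R_i(A,B)\le1$ for all $i>0$. Then the inequality of Theorem \ref{main}
holds, with $\Tor$ and $t_i$ computed over $R$ and with
$X=t_p(A)+t_q(B)+a$.
\end{theorem}

\begin{proof}
Take $E=H^n_\mm(R)$. We still have $H^j_\mm(R)=0$ for $j<n$ and
$H^n_\mm=-\otimes E$. So Lemma \ref{top} and formulas \eqref{shift} and
\eqref{iso} hold over $R$ with the same proofs, and it remains to bound
$r(\FF\otimes\GG)$. To make the filtration finite, replace $\FF,\GG$ by
$\FF_{\le N},\GG_{\le N}$ with $N>\max\{s,p,q\}$. This does not change the homology of
$\FF\otimes\GG\otimes E$, $\FF\otimes E$ or $\GG\otimes E$ in positions $\le s$.
No other positions occur, since a nonzero column has $p'\ge0$ and a nonzero row
has $q'\ge0$. The three estimates in the proof of Theorem \ref{main} now apply,
with $\reg E=a$.
\end{proof}

For a polynomial ring with variables of arbitrary positive degrees, Lemma
\ref{rigid} is still available and $a=-\sum\deg x_i$. This recovers the weighted
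form of the main theorem given in Eisenbud, Huneke and Ulrich [2006, Remark 2.4].

\section*{References}
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

M.~Auslander: Modules over unramified regular local rings. Illinois J. Math. 5
(1961) 631--647.

W.~Bruns and J.~Herzog: \textsl{Cohen--Macaulay rings.} Revised edition.
Cambridge University Press, 1998.

G.~Caviglia: Bounds on the Castelnuovo--Mumford regularity of tensor products.
Proc. Amer. Math. Soc. 135 (2007) 1949--1957.

M.~Chardin: On the behavior of Castelnuovo--Mumford regularity with respect to
some functors. arXiv:0706.2731 (2007).

D.~Eisenbud, C.~Huneke and B.~Ulrich: The regularity of Tor and graded Betti
numbers. Amer. J. Math. 128 (2006) 573--605. Statements are numbered as in the
2004 preprint, arXiv:math/0405373.

L.~Gruson, R.~Lazarsfeld and C.~Peskine: On a theorem of Castelnuovo, and the
equations defining space curves. Invent. Math. 72 (1983) 491--506.

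A.~R.~Kustin, C.~Polini and B.~Ulrich: Degree bounds for local cohomology.
arXiv:1505.05209 (2015).

H.~D.~Nguyen: Regularity bounds for complexes and their homology.
arXiv:1311.2572 (2013).

C.~Peskine and L.~Szpiro: Dimension projective finie et cohomologie locale.
Inst. Hautes \'Etudes Sci. Publ. Math. 42 (1973) 47--119.

J.-P.~Serre: \textsl{Alg\`ebre locale. Multiplicit\'es.} Lecture Notes in
Mathematics 11. Springer-Verlag, 1965.

\end{document}
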